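\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\g}{\mathfrak g}
\newcommand{\E}{\mathcal E}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title[Extremal curves and a two-point function]{Extremal curves in nilpotent
Lie groups via a two-point function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Donne, Leonardi, Monti and Vittone proved that, in a free nilpotent Lie
group, explicit polynomials solve the adjoint equations and cut out the abnormal
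extremals. We give a short, self-contained proof, valid in every stratified
group. Both statements follow by differentiating the scalar function
$\langle v,y\cdot x^{-1}\rangle$. Neither the adjoint representation nor the
variational equation is needed.
\end{abstract}

\maketitle

\section{Introduction}

A distribution on a manifold singles out the \emph{horizontal} curves, those
tangent to it almost everywhere. The end-point mapping sends a horizontal curve
with a given starting point to its final point, and its critical points are the
\emph{abnormal extremals}. They are the source of difficulty in two central
questions of sub-Riemannian geometry, the regularity of length minimizers and
the Sard property, see \cite[Chapter 10]{Mont}. In free nilpotent Lie groups
they were classified by Le Donne, Leonardi, Monti and Vittone \cite{LLMV}. That
classification underlies later work such as \cite{Hak,LLNPR}, and the purpose of
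this note is to give it a simpler proof.

\medskip

We begin with the statement. Let $G$ be a stratified Lie group of dimension $n$
and rank $r$, and let $X_1,\dots,X_n$ be a basis of its Lie algebra adapted to
the stratification. The setting of \cite{LLMV} is the case of a free nilpotent
group with a Hall basis. As in that paper, $G$ is identified with $\Rn$ by
exponential coordinates of the second type. The \emph{extremal polynomials} are
\begin{equation}\label{P}
 P_i^v(x)=\sum_{\alpha\in\N^n}\frac{(-1)^{|\alpha|}}{\alpha!}
 \Big(\sum_{k=1}^n c_{i\alpha}^k v_k\Big)x^\alpha,
 \qquad v\in\Rn,\quad i=1,\dots,n,
\end{equation}
where the $c_{i\alpha}^k$ are the generalized structure constants recalled in
\eqref{GSC}. The first $r$ of them define the algebraic set
\[
 Z_v=\{x\in\Rn: P_1^v(x)=\dots=P_r^v(x)=0\}.
\]

\begin{teo}\label{main}
For a horizontal curve $\gamma:[0,1]\to G=\Rn$ starting at $0$ and an integer
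$m\geq1$, the following are equivalent:
\begin{itemize}
\item[A)] $\gamma$ is an abnormal extremal of corank at least $m$.
\item[B)] $\gamma([0,1])\subset Z_{v_1}\cap\dots\cap Z_{v_m}$ for some linearly
independent $v_1,\dots,v_m\in\Rn$.
\end{itemize}
More precisely, the corank of $\gamma$ is the dimension of the vector space
\[
 V_\gamma=\{v\in\Rn:\gamma([0,1])\subset Z_v\}.
\]
\end{teo}

For free groups this is \cite[Theorem 1.1]{LLMV}. There A) reads ``of corank
$m$'', which has to be understood as ``at least $m$'', because B) for $m$ implies
B) for every smaller integer, see Section \ref{line}. The last assertion gives
the exact corank. We also prove the main technical result of that paper,
\cite[Theorem 4.6]{LLMV}: the solutions of the adjoint equations along $\gamma$
are the curves $\lambda_i=P_i^v(\gamma)$. This is Theorem \ref{integration}
below.

The original proof uses the vector fields of Grayson and Grossman \cite{GrGr} and
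a combinatorial identity for Hall commutators. The extension to stratified groups
in \cite{LLMV2} uses a triple induction. The simplest proof we know of, and the
closest to ours, is due to Le Donne, Montgomery, Ottazzi, Pansu and Vittone
\cite[Section 2]{LMOPV}, with a last step that can be taken from Hakavuori
\cite[Section 2.1]{Hak}. It consists of four separate arguments.
\begin{itemize}
\item[(a)] The differential of the end-point mapping is expressed as a right
translate of an integral involving $\Ad_{\gamma(t)}$. In \cite{LMOPV} this is
deduced from the general theory in \cite{Mont}, and sketched for matrix groups by
solving the variational equation. In \cite{BV} it is derived by chronological
calculus. See also \cite[Proposition 7.2.1]{LD}.
\item[(b)] The image of the differential is computed by approximating Dirac
masses.
\item[(c)] The adjoint equations are integrated by comparing the left and right
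trivializations of $T^*G$, through the coadjoint action or the momentum map.
\item[(d)] The functions $\langle v,\Ad_xX_i\rangle$ are expanded into the form
\eqref{P}, using that $\Ad$ is a homomorphism and that
$\Ad_{\exp X}=\mathrm e^{\ad X}$.
\end{itemize}

We replace these arguments with one identity. The function
\[
 F(y,x)=\langle v,y\cdot x^{-1}\rangle
\]
does not change when $x$ and $y$ move along the same left invariant vector field.
Differentiating this fact on the diagonal $y=x$ gives the adjoint equations, and
Taylor's formula then gives the polynomials \eqref{P}. Integrating it along two
horizontal curves gives the differential of the end-point mapping, together with
its existence. The tools are the chain rule, Taylor's formula in one variable,
and uniqueness for linear differential equations. No flow is linearized, no
representation of $G$ is used, and no result of \cite{LLMV,LLMV2,LMOPV} is
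assumed.

The results are not new, and several of the ideas are borrowed. The decisive role
of right translations was recognized in \cite{LMOPV}, and the first derivatives
of $F$ on the diagonal are the right invariant $1$-forms of that paper. Comparing
two curves through $\eta\cdot\gamma^{-1}$ is the group version of the variations
formula in \cite[Section 2.7]{AS}. Obtaining an adjoint equation by
differentiating a first integral is the classical method of characteristics. Our
Taylor expansion runs parallel to (d). What we have not found in the literature
is the use of the single function $F$, off the diagonal as well as on it, for all
these steps. If (a) is taken for granted, the rest of the known proof is also
short. The saving is that here (a) and (c) come directly from the same identity,
and (b) is not needed.

Section \ref{sec2} contains the definitions. The proof occupies Sections
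\ref{sec3} and \ref{sec4}, and Section \ref{sec5} gives two examples.

\section{Extremal curves in stratified groups}\label{sec2}

Let $G$ be a connected and simply connected Lie group whose algebra $\g$ of left
invariant vector fields has a stratification $\g=\g_1\oplus\dots\oplus\g_s$. We
fix a basis $X_1,\dots,X_n$ that lists a basis $X_1,\dots,X_r$ of $\g_1$, then a
basis of $\g_2$, and so on. Exponential coordinates of the second type identify
$x\in\Rn$ with
\begin{equation}\label{coord}
 x=\exp(x_nX_n)\cdot\ldots\cdot\exp(x_1X_1).
\end{equation}
This identification is a diffeomorphism of $\Rn$ onto $G$, see
\cite[Section 1.2]{CG}. The identity element is $0$, and $X_i(0)$ is the $i$-th
coordinate vector. The flow of $X\in\g$ is $x\mapsto x\cdot\exp(tX)$. We write
$\partial_k=\partial/\partial x_k$ and $X_j=\sum_kX_{jk}\partial_k$. The explicit
form of the coefficients $X_{jk}$ will play no role.

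For $Y\in\g$ and $\alpha\in\N^n$, let $[Y,X_\alpha]$ be the result of bracketing
$Y$ on the right $\alpha_1$ times with $X_1$, then $\alpha_2$ times with $X_2$,
and so on. The structure constants and the generalized structure constants are
defined by
\begin{equation}\label{GSC}
 [X_i,X_j]=\sum_{k=1}^nc_{ij}^kX_k,\qquad
 [X_i,X_\alpha]=\sum_{k=1}^nc_{i\alpha}^kX_k.
\end{equation}
Since $[Y,X_\alpha]=0$ for $|\alpha|\geq s$, the sum in \eqref{P} is finite.

For $h\in L^2([0,1];\R^r)$, let $\gamma^h:[0,1]\to G$ be the absolutely
continuous solution of
\[
 \dot\gamma^h=\sum_{j=1}^rh_jX_j(\gamma^h),\qquad\gamma^h(0)=0.
\]
The \emph{end-point mapping} is $\E(h)=\gamma^h(1)$. The \emph{horizontal curves}
starting at $0$ are the Lipschitz curves $\gamma=\gamma^h$ with $h$ bounded, and
the $h_j$ are their \emph{controls}.

The \emph{adjoint equations} along $\gamma$, for a Lipschitz curve
$\xi:[0,1]\to\Rn$, are
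\begin{equation}\label{ADJ}
 \dot\xi_k=-\sum_{j=1}^r\sum_{i=1}^nh_j\,\partial_kX_{ji}(\gamma)\,\xi_i
 \quad\text{a.e.},\qquad k=1,\dots,n.
\end{equation}

\begin{defi}
A horizontal curve $\gamma=\gamma^h$ is an \emph{abnormal extremal} if
\eqref{ADJ} has a nowhere vanishing solution $\xi$ with
$\langle\xi,X_j(\gamma)\rangle\equiv0$ for $j=1,\dots,r$. It is a \emph{Goh
extremal} if $\xi$ can be chosen so that, in addition,
$\langle\xi,[X_i,X_j](\gamma)\rangle\equiv0$ for $i,j=1,\dots,r$. The
\emph{corank} of $\gamma$ is $n-\dim\operatorname{Im}d\E(h)$.
\end{defi}

A Lipschitz curve $\xi$ is equivalently described by the Lipschitz functions
\begin{equation}\label{lambda}
 \lambda_i=\langle\xi,X_i(\gamma)\rangle,\qquad i=1,\dots,n,
\end{equation}
and $\lambda(0)=\xi(0)$. In \cite{GK,LLMV} the adjoint equations are used in the
form
\begin{equation}\label{ADJ2}
 \dot\lambda_i=-\sum_{j=1}^r\sum_{k=1}^nc_{ij}^k\,h_j\lambda_k
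 \quad\text{a.e.},\qquad i=1,\dots,n.
\end{equation}
The equivalence of the two forms will be part of Theorem \ref{integration}. In
\cite{LLMV}, $\dot\gamma_j$ is written in place of $h_j$, and the two are equal.
Indeed, for $j\leq r$ the linear form dual to $X_j$ vanishes on $[\g,\g]$, so it
is the differential of a homomorphism $G\to\R$. By \eqref{coord} this
homomorphism is $x\mapsto x_j$, whence $X_ix_j=\delta_{ij}$.

\section{A two-point function for extremal polynomials}\label{sec3}

Fix $v\in\Rn$ and define $F:G\times G\to\R$ by
\[
 F(y,x)=\langle v,y\cdot x^{-1}\rangle,
\]
where $\langle\cdot,\cdot\rangle$ is the standard scalar product of $\Rn$. If $Z$
is a smooth vector field on $G$, we denote by $Z'$ and $Z''$ its action on the
first and on the second variable of a function on $G\times G$.

We have $F(y\cdot g,x\cdot g)=F(y,x)$ for every $g\in G$. Taking $g=\exp(tX)$ and
differentiating at $t=0$, we get the identity on which the proof rests:
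\begin{equation}\label{key}
 (X'+X'')F=0\qquad\text{for all }X\in\g.
\end{equation}

For a smooth vector field $Z=\sum_kZ_k\partial_k$, not necessarily invariant, let
\[
 p_Z(x)=(Z'F)(x,x).
\]
Directly from the definition, and from $F(y,0)=\langle v,y\rangle$,
\begin{equation}\label{obvious}
 p_Z=\sum_{k=1}^nZ_k\,p_{\partial_k},\qquad p_Z(0)=\langle v,Z(0)\rangle.
\end{equation}

\begin{lemma}\label{lemma}
\textup{(i)} For every $X\in\g$ and every smooth vector field $Z$ we have
$Xp_Z=p_{[X,Z]}$.

\textup{(ii)} For $i=1,\dots,n$ we have $p_{X_i}=P_i^v$.
\end{lemma}

\begin{proof}
(i) By the chain rule, $Xp_Z$ is the restriction of $(X'+X'')Z'F$ to the
diagonal. Since $X''$ commutes with $Z'$, identity \eqref{key} gives
\[
 (X'+X'')Z'F=Z'(X'+X'')F+[X,Z]'F=[X,Z]'F.
\]

(ii) Let $X,Y\in\g$ and $g\in G$, and let $Y_\ell$ be the result of bracketing
$Y$ on the right $\ell$ times with $X$. By (i), the $\ell$-th derivative of
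$t\mapsto p_Y(g\cdot\exp(tX))$ is $(-1)^\ell p_{Y_\ell}(g\cdot\exp(tX))$. It
vanishes for $\ell\geq s$, so Taylor's formula is exact:
\[
 p_Y(g\cdot\exp(tX))=\sum_{\ell\geq0}\frac{(-t)^\ell}{\ell!}\,p_{Y_\ell}(g).
\]
We use this formula to remove the factors of \eqref{coord} one at a time,
starting from $\exp(x_1X_1)$. After $n$ steps we find
\[
 p_{X_i}(x)=\sum_{\alpha\in\N^n}\frac{(-1)^{|\alpha|}}{\alpha!}\,
 x^\alpha\,p_{[X_i,X_\alpha]}(0).
\]
By \eqref{GSC} and \eqref{obvious},
$p_{[X_i,X_\alpha]}(0)=\sum_kc_{i\alpha}^kv_k$. The right hand side is therefore
\eqref{P}.
\end{proof}

\begin{remark}
The lemma contains the structure formulas $X_iP_j^v=\sum_kc_{ij}^kP_k^v$ of
\cite[Proposition 4.5]{LLMV}. It also shows that $Z_v\neq\Rn$ when $v\neq0$.
Indeed, by (i) the set $\{Y\in\g:p_Y\equiv0\}$ is an ideal, as observed in
\cite[Remark 2.5]{LLNPR}. If $Z_v=\Rn$, this ideal contains the generators, so it
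is all of $\g$, and $v_i=p_{X_i}(0)=0$ for every $i$.
\end{remark}

\section{Integration of the adjoint equations and computation of the corank}
\label{sec4}

Throughout this section, $\gamma=\gamma^h$ is a horizontal curve starting at $0$.

\begin{teo}\label{integration}
Let $\xi,\lambda:[0,1]\to\Rn$ be Lipschitz curves related by \eqref{lambda}. The
following are equivalent:
\begin{itemize}
\item[A)] $\xi$ solves \eqref{ADJ}.
\item[B)] $\lambda$ solves \eqref{ADJ2}.
\item[C)] For some $v\in\Rn$, necessarily $v=\lambda(0)$, we have
$\lambda_i=P_i^v(\gamma)$ on $[0,1]$ for all $i=1,\dots,n$.
\end{itemize}
If they hold and $v\neq0$, then $\xi$ vanishes nowhere.
\end{teo}

\begin{proof}
Given $v\in\Rn$, let $\xi_k^v=p_{\partial_k}(\gamma)$ and
$\lambda_i^v=p_{X_i}(\gamma)=P_i^v(\gamma)$. By \eqref{obvious}, these Lipschitz
curves are related by \eqref{lambda} and both start at $v$. By Lemma
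\ref{lemma}~(i), for every smooth vector field $Z$,
\[
 \frac d{dt}\,p_Z(\gamma)=\sum_{j=1}^rh_j\,p_{[X_j,Z]}(\gamma)\quad\text{a.e.}
\]
For $Z=\partial_k$ this is \eqref{ADJ}, because
$[X_j,\partial_k]=-\sum_i(\partial_kX_{ji})\partial_i$. For $Z=X_i$ it is
\eqref{ADJ2}, because $[X_j,X_i]=-\sum_kc_{ij}^kX_k$.

Both systems are linear with bounded coefficients, so a solution is determined by
its value at any one time. Hence each of A), B), C) says that
$(\xi,\lambda)=(\xi^v,\lambda^v)$ with $v=\lambda(0)$. For the same reason, a
solution that vanishes once vanishes identically.
\end{proof}

Next we use \eqref{key} away from the diagonal. On $L^2([0,1];\R^r)$ we take the
norm $\|u\|=\sum_j\|u_j\|_{L^2}$.

\begin{teo}\label{gradient}
There is a constant $C>0$, depending only on $G$ and $\gamma$, such that
\begin{equation}\label{expansion}
 \Big|\big\langle v,\E(h+u)\cdot\gamma(1)^{-1}\big\rangle
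 -\sum_{j=1}^r\int_0^1u_j\,P_j^v(\gamma)\,dt\Big|\leq C^2\|u\|^2
\end{equation}
whenever $|v|\leq1$ and $C\|u\|<1$.
\end{teo}

\begin{proof}
Let $\eta=\gamma^{h+u}$ and $\delta(t)=\eta(t)\cdot\gamma(t)^{-1}$, so that
$\delta(0)=0$ and $\langle v,\delta\rangle=F(\eta,\gamma)$. By the chain rule and
\eqref{key}, almost everywhere we have
\[
 \frac d{dt}F(\eta,\gamma)
 =\sum_{j=1}^r\big((h_j+u_j)X_j'F+h_jX_j''F\big)(\eta,\gamma)
 =\sum_{j=1}^ru_j\,(X_j'F)(\eta,\gamma).
\]
Setting $Q_j^v(z,x)=(X_j'F)(z\cdot x,x)$ and integrating, we obtain
\begin{equation}\label{exact}
 \langle v,\delta(t)\rangle=\sum_{j=1}^r\int_0^tu_j\,Q_j^v(\delta,\gamma)\,d\tau.
\end{equation}
The function $Q_j^v(z,x)$ is smooth in $(v,z,x)$, and $Q_j^v(0,x)=P_j^v(x)$ by
Lemma \ref{lemma}~(ii). By compactness, there is $C>0$ such that
\[
 |Q_j^v(z,x)|\leq C,\qquad |Q_j^v(z,x)-P_j^v(x)|\leq C|z|
\]
for $j\leq r$, $|v|\leq1$, $|z|\leq1$ and $x\in\gamma([0,1])$.

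By \eqref{exact} and the first bound, $|\delta(t)|\leq C\|u\|$ up to the first
time at which $|\delta|=1$. When $C\|u\|<1$ there can be no such time, and so
$|\delta|\leq C\|u\|$ on $[0,1]$. Now \eqref{exact} at $t=1$ and the second bound
give \eqref{expansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $P_j^v$ is linear in $v$, the set $V_\gamma$ is a vector space, and the
formula
\[
 \langle v,Lu\rangle=\sum_{j=1}^r\int_0^1u_j\,P_j^v(\gamma)\,dt
\]
defines a bounded linear mapping $L:L^2([0,1];\R^r)\to\Rn$. By Theorem
\ref{gradient}, $L$ is the differential of $u\mapsto\E(h+u)\cdot\gamma(1)^{-1}$
at $u=0$. Right translations are diffeomorphisms, so $d\E(h)$ exists and has the
same rank as $L$. A vector $v$ is orthogonal to the image of $L$ if and only if
the continuous functions $P_1^v(\gamma),\dots,P_r^v(\gamma)$ vanish, as one sees
by taking $u_j=P_j^v(\gamma)$. Thus $(\operatorname{Im}L)^\perp=V_\gamma$, and
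the corank of $\gamma$ is $\dim V_\gamma$.

By Theorem \ref{integration}, $\gamma$ is an abnormal extremal if and only if
$V_\gamma\neq\{0\}$. Hence both A) and B) say that $\dim V_\gamma\geq m$.
\end{proof}

Since the brackets $[X_i,X_j]$ with $i,j\leq r$ span $\g_2$, Theorem
\ref{integration} also gives the description of Goh extremals in
\cite[Corollary 4.11]{LLMV}.

\begin{corol}
The curve $\gamma$ is a Goh extremal if and only if there is $v\neq0$ such that
$P_i^v(\gamma)\equiv0$ for all $i\leq\dim(\g_1\oplus\g_2)$.
\end{corol}

\section{Examples}\label{sec5}

\subsection{The Heisenberg group}
Let $n=3$, $r=2$ and $X_3=[X_2,X_1]$. In the coordinates \eqref{coord},
\[
 x\cdot y=(x_1+y_1,\ x_2+y_2,\ x_3+y_3-x_1y_2),\qquad
 X_1=\partial_1,\qquad X_2=\partial_2-x_1\partial_3,
\]
and the two-point function is
\[
 F(y,x)=v_1(y_1-x_1)+v_2(y_2-x_2)+v_3\big(y_3-x_3+x_2(y_1-x_1)\big).
\]
We find $X_1'F=-X_1''F=v_1+v_3x_2$ and $X_2'F=-X_2''F=v_2-v_3y_1$. On the
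diagonal these are $P_1^v=v_1+v_3x_2$ and $P_2^v=v_2-v_3x_1$, in agreement with
\eqref{P}. If $v\neq0$ and $0\in Z_v$, then $Z_v$ is the $x_3$-axis. So the only
abnormal extremal starting at $0$ is the constant curve.

\subsection{A line of corank 3}\label{line}
Let $G=\R^8$ be the free nilpotent group of rank $2$ and step $4$, with the Hall
basis
\begin{gather*}
 X_3=[X_2,X_1],\quad X_4=[X_3,X_1],\quad X_5=[X_3,X_2],\\
 X_6=[X_4,X_1],\quad X_7=[X_4,X_2],\quad X_8=[X_5,X_2].
\end{gather*}
Along $\gamma(t)=\exp(tX_1)=(t,0,\dots,0)$, formula \eqref{P} gives
\[
 P_1^v(\gamma(t))=v_1,\qquad
 P_2^v(\gamma(t))=v_2-v_3t+v_4\frac{t^2}2-v_6\frac{t^3}6.
\]
Therefore $V_\gamma=\{v:v_1=v_2=v_3=v_4=v_6=0\}$, and $\gamma$ has corank $3$.
Condition B) of Theorem \ref{main} holds for $m=1,2,3$, which shows that the
words ``at least'' in A) cannot be dropped.

\begin{thebibliography}{99}

\bibitem{AS} {\sc A.~Agrachev \& Y.~Sachkov}, {\em Control Theory from the
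Geometric Viewpoint}. Encyclopaedia of Mathematical Sciences 87, Springer, 2004.

\bibitem{BV} {\sc F.~Boarotto \& D.~Vittone}, {\em A dynamical approach to the
Sard problem in Carnot groups}. J. Differential Equations 269 (2020),
arXiv:1908.11120.

\bibitem{CG} {\sc L.~Corwin \& F.~P.~Greenleaf}, {\em Representations of
Nilpotent Lie Groups and Their Applications. Part I}. Cambridge University Press,
1990.

\bibitem{GK} {\sc C.~Gol\'e \& R.~Karidi}, {\em A note on Carnot geodesics in
nilpotent Lie groups}. J. Dynam. Control Systems 1 (1995), 535--549.

\bibitem{GrGr} {\sc M.~Grayson \& R.~Grossman}, {\em Models for free nilpotent
Lie algebras}. J. Algebra 135 (1990), 177--191.

\bibitem{Hak} {\sc E.~Hakavuori}, {\em ODE trajectories as abnormal curves in
Carnot groups}. J. Differential Equations 300 (2021), arXiv:2006.09783.

\bibitem{LD} {\sc E.~Le Donne}, {\em Metric Lie Groups. Carnot-Carath\'eodory
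spaces from the homogeneous viewpoint}. arXiv:2410.07291.

\bibitem{LLMV} {\sc E.~Le Donne, G.~P.~Leonardi, R.~Monti \& D.~Vittone},
{\em Extremal curves in nilpotent Lie groups}. Geom. Funct. Anal. 23 (2013),
1371--1401, arXiv:1207.3985.

\bibitem{LLMV2} {\sc E.~Le Donne, G.~P.~Leonardi, R.~Monti \& D.~Vittone},
{\em Extremal polynomials in stratified groups}. Comm. Anal. Geom. 26 (2018),
723--757.

\bibitem{LLNPR} {\sc E.~Le Donne, A.~Lerario, L.~Nalon, N.~Paddeu \& L.~Rizzi},
{\em Sard property for rank 2 polarizations in metabelian Lie groups}.
Preprint 2026, arXiv:2607.12530.

\bibitem{LMOPV} {\sc E.~Le Donne, R.~Montgomery, A.~Ottazzi, P.~Pansu \&
D.~Vittone}, {\em Sard property for the endpoint map on some Carnot groups}.
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1639--1666.

\bibitem{Mont} {\sc R.~Montgomery}, {\em A Tour of Subriemannian Geometries,
Their Geodesics and Applications}. AMS, 2002.

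\end{thebibliography}

\end{document}
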